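\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sb}{S_{\mathrm{brane}}}
\newcommand{\Sv}{S_{\mathrm{var}}}

\title{Finite monotonic entanglement $C$-functions of interfaces\\ in $\cN=4$ supersymmetric Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mass flows of the defects and interfaces of $\cN=4$ supersymmetric Yang--Mills theory that are dual to probe D5-branes with worldvolume flux. Each entanglement $C$-function previously proposed for the interfaces either diverges in the infrared or fails to be monotonic for some flux. We construct two functions that are finite and monotonic for every flux, by differentiating the entropy of a ball with respect to its distance from the interface. One interpolates between the ultraviolet and infrared two-point coefficients of the displacement operator. The other falls by exactly the change in the type A Weyl anomaly, averaged over the two sides. No polynomial in the radial derivative $\ell\,\p_\ell$, acting on the entropy of a centered ball, is both bounded and monotonic at small flux. Our starting point is the linearized backreaction of the D5-branes, which gives the entropy of a ball of any radius and position in closed form. We also show that the null energy condition makes the usual defect $C$-function monotonic even when the flow extends into the ambient theory, and we prove a conjectured identity on which the earlier formula for centered balls relied.
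\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A quantum field theory is expected to have fewer degrees of freedom at long distances than at short ones. In two, three and four dimensions this expectation is made precise by the $c$-, $F$- and $a$-theorems~\cite{Zamolodchikov,CHF,KS}, each of which has a proof based on the entanglement entropy of a ball~\cite{CHc,CHF,CTT}. The most informative kind of statement supplies a $C$-function. This is a quantity that stays finite along the renormalization group (RG) flow, decreases from the ultraviolet (UV) to the infrared (IR), and reduces to fixed-point data at both ends.

For flows confined to a defect, Casini, Salazar Landea and Torroba (CST) obtained a $C$-function from relative entropy~\cite{CST}. For a planar defect of codimension one in four dimensions it is, up to an additive constant,
\begin{equation}\label{eq:CST}
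C(\ell)=(\ell\,\p_\ell-1)\,S_{\rm def}(\ell)\,,
\end{equation}
where $S_{\rm def}$ is the defect's share of the entropy of a ball of radius $\ell$ centered on it. Much less is known when the flow reaches into the ambient theory, where even the boundary entropy of a two-dimensional theory can increase~\cite{Green}.

The D3/D5 intersection~\cite{KR,DFO} gives solvable examples of both situations in $\cN=4$ supersymmetric Yang--Mills (SYM) theory. Without worldvolume flux, $N_5$ D5-branes describe a defect in the $\mathrm{SU}(N_3)$ theory, and a mass triggers a defect flow. With flux $q\neq0$ they describe an interface across which the rank jumps by $n_3$, and the mass also drives one side onto the Coulomb branch. Jokela, Kastikainen, Pen\'in, Rodgers and Ruotsalainen (JKPRR) computed the entropy of a centered ball along these flows in the probe limit~\cite{JKPRR}. For $q\ne0$ they found that $C$ decreases at each flux they examined, but runs to $-\infty$. Of four further candidates, two diverge in the IR, one is non-monotonic at large $|q|$, and one is non-monotonic for $|q|<1/2$. Their entropy formula also assumed an identity between two conditionally convergent integrals, which they tested and left as a conjecture.

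In this article we show that finite monotonic functions exist for every flux, provided the ball is allowed to move. Let $S(\ell,y)$ be the entropy of a ball whose center lies a signed distance $y$ from the interface. We compute it in closed form, and define
\begin{equation}\label{eq:defs}
C_\perp(\ell)=(1-\ell\,\p_\ell)\,\ell^2\p_y^2S\,\big|_{y=0}\,,\qquad
A_\perp(\ell)=-\tfrac12\,\ell^3\,\p_y^3S\,\big|_{y=0}\,.
\end{equation}
In the probe limit neither needs a subtraction. Our main result is that, with the larger rank on the side $y>0$,
\begin{equation}\label{eq:main}
C_\perp=\frac{2\sqrt\lambda\,N_3N_5}{3\pi}\,(1+q^2-\sigma^2)^{3/2}\,,\qquad
A_\perp=n_3N_3\,(1+q^2-\sigma^2)\,.
\end{equation}
Here $\lambda$ is the 't Hooft coupling, and $\sigma$, defined in equation~\eqref{eq:sigma}, increases from $0$ in the UV to $1$ in the IR. At both ends of the flow $C_\perp=\pi^4C_D/30$, where $C_D$ is the two-point coefficient of the displacement operator. The total decrease of $A_\perp$ is $n_3N_3$, the decrease of the type A anomaly averaged over the two sides.

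We obtain three further results. First, there is a reason why radial derivatives fail: no non-zero polynomial in $\ell\,\p_\ell$, applied to the centered entropy, is both bounded and monotonic at small $q$. Second, the bulk null energy condition implies $C'\le0$, and the stronger inequality $(\ell^2C')'\le0$, for a general class of probes. This class includes all values of $q$ and the multi-center supersymmetric vacua. Third, the identity conjectured by JKPRR is true.

Our method is to apply the Ryu--Takayanagi (RT) formula~\cite{RT} to the linearized backreaction, as advocated by Chang and Karch~\cite{CK} and carried out for massive D7-branes in refs.~\cite{KU,JT}. Ref.~\cite{CK} reduced the problem to five dimensions, but excluded branes that source the five-form, among them D5-branes with magnetic flux. We include that source. For centered balls the answer can be compared with the conformal results of refs.~\cite{JO,Estes} and with ref.~\cite{JKPRR}.

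Several ideas that we use have antecedents. Removing cutoff dependence with a differential operator is due to Liu and Mezei~\cite{LM}. Relations between derivatives of ball entropies and bulk energy conditions appear in refs.~\cite{LMOS,LRSV}, and the null energy condition was applied to defect flows in refs.~\cite{Yamaguchi,Kobayashi}. In three-dimensional boundary theories, the response of the entropy to tilting the entangling curve has been related to boundary central charges~\cite{SST,BWK}. Other recent studies of entanglement for holographic interfaces and for the Coulomb branch include refs.~\cite{AR,JMP}.

The article is organized as follows. Section~\ref{sec:review} recalls the D5-brane embeddings. In section~\ref{sec:entropy} we solve for their backreaction and compute $S(\ell,y)$. Section~\ref{sec:C} contains the results on $C$-functions, and section~\ref{sec:conclusions} discusses their scope. Appendix~\ref{app:CD} computes $C_D$, and appendix~\ref{app:identity} proves the integral identity.

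\section{Review of the D3/probe D5 system}
\label{sec:review}

We set the AdS radius to one, so that $\alpha'=\lambda^{-1/2}$, and write $\mathrm{AdS}_5\times \mathrm S^5$ as
\begin{equation}
\dd s^2=\frac{\eta_{ab}\,\dd x^a\dd x^b+\dd x^2}{z^2}+z^2\left(\dd\vec\rho^{\;2}+\dd\vec v^{\,2}\right),\qquad \frac1{z^2}=\rho^2+v^2\,.
\end{equation}
The $x^a$, with $a=0,1,2$, run along the interface at $x=0$, and $\vec\rho,\vec v\in\mathbb R^3$. The D5-branes span $(x^a,\vec\rho\,)$. Their total tension is $\kappa/8\pi^3$, where
\begin{equation}
\kappa\equiv\frac{\sqrt\lambda\,N_3N_5}{\pi}\,.
\end{equation}
Throughout, we take $N_3$ and $\lambda$ large and work to first order in the probe parameters $\kappa/N_3^2$ and $n_3/N_3$.

Place the branes at constant $\vec v$, with $v=\mu$, so that $z=Z(\rho)\equiv(\rho^2+\mu^2)^{-1/2}$. Allow a profile $x=X(\vec\rho\,)$ and a magnetic field $\vec B$, dual in $\mathbb R^3$ to $2\pi\alpha'\mathcal F$. With $\vec e=\nabla X/Z^2$ and $\vec b=\vec B/Z^2$, the Dirac--Born--Infeld (DBI) and Wess--Zumino terms give the energy density
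\begin{equation}\label{eq:BPS}
\frac{\kappa}{8\pi^3}\left[\sqrt{(1-\vec e\cdot\vec b\,)^2+|\vec e+\vec b\,|^2}+\vec e\cdot\vec b\,\right].
\end{equation}
This is minimized by $\vec B=-\nabla X$. The Bianchi identity then makes $X$ harmonic,
\begin{equation}\label{eq:harmonic}
X=\sum_I\frac{q_I}{|\vec\rho-\vec\rho_I|}\,.
\end{equation}
These are the familiar supersymmetric spikes~\cite{CM,ARR}, each a bundle of D3-branes ending on the D5-branes.

The flows studied in ref.~\cite{JKPRR} have a single spike at the origin, $X=q/\rho$. We call these the \emph{symmetric embeddings}. In terms of $z<1/\mu$ they are~\cite{ST,ARR}
\begin{equation}\label{eq:sym}
X(z)=\frac{qz}{c}\,,\qquad X'(z)=\frac{q}{c^3}\,,\qquad c\equiv\sqrt{1-\mu^2z^2}\,,
\end{equation}
and they carry $n_3=\kappa|q|/N_3$ units of D3-brane charge.

\paragraph{Field theory description.} For $q=0$ the defect supports $N_5$ hypermultiplets of mass $m=\sqrt\lambda\,\mu/2\pi$, which decouple in the IR. For $q>0$ the gauge group is $\mathrm{SU}(N_3)$ at $x<0$ and $\mathrm{SU}(N_3+n_3)$ at $x>0$, with a Nahm pole at the interface~\cite{GW}. A non-zero $\mu$ then breaks the larger group to $\mathrm{SU}(N_3)\times\mathrm U(n_3)$~\cite{ARR}. The type A anomaly of the $\mathrm{SU}(N)$ theory is normalized to $N^2$, so its average over the two sides falls from $N_3^2+n_3N_3$ to $N_3^2$ at the order we keep. Negative $q$ is related to positive $q$ by $x\to-x$.

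\section{Probe brane entanglement entropy of displaced balls}
\label{sec:entropy}

In this section we compute the entropy of a ball of radius $\ell$ centered at $x=y$. We define the interface contribution in section~\ref{sec:defs}, find the part of the backreaction that it depends on in section~\ref{sec:backreaction}, and evaluate it in section~\ref{sec:result}.

\subsection{Definition of the interface contribution}
\label{sec:defs}

We expand around $\mathrm{AdS}_5\times\mathrm S^5$ with $N$ units of flux, where $N$ is the mean of the ranks on the two sides. Then
\begin{equation}
S(\ell,y)=S^{(N)}(\ell)+S_1(\ell,y)+\dots\,,
\end{equation}
where $S^{(N)}$ is the vacuum entropy and $S_1$ is the first-order correction. Within $S_1$ we need not distinguish $N$ from $N_3$. At $y=0$, $S_1$ is the probe limit of the interface entropy $S_{\rm def}$ of refs.~\cite{Estes,JKPRR}. It is convenient to use
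\begin{equation}
\Phi\equiv\ell\,S_1\,,\qquad u\equiv\ell^2-z^2-(x-y)^2\,,\qquad u_+\equiv\max(u,0)\,.
\end{equation}
The unperturbed RT surface is the hemisphere $r^2=u$, where $r$ is the radial coordinate along the interface. It projects onto the half-disk $u\ge0$ in the $(x,z)$ plane.

\subsection{Linearized backreaction}
\label{sec:backreaction}

\paragraph{Reduction to five dimensions.} The unperturbed RT surface wraps $\mathrm S^5$, so the first-order change in its area depends only on the $\mathrm{SO}(6)$-invariant part of the perturbation~\cite{CK}. The linearized field equations commute with $\mathrm{SO}(6)$, and we may therefore average the sources over $\mathrm S^5$. The axio-dilaton and the two-form potentials have no background field strength and do not enter the linearized Einstein equations. The remaining invariant fields are the five-form flux through $\mathrm S^5$, which we call $N+\nu$, and those in
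\begin{equation}
\dd s_{10}^2=e^{-10\varphi/3}\,\dd s_5^2+e^{2\varphi}\,\dd s^2_{\mathrm S^5}\,.
\end{equation}
The factors of $\varphi$ cancel in the RT area, which becomes an area in $\dd s_5^2$ with Newton constant $G=\pi/2N^2$. The Einstein equations are those of the standard breathing-mode Lagrangian~\cite{Bremer},
\begin{equation}
\frac{1}{16\pi G}\Big[R-\frac{40}{3}(\p\varphi)^2-\mathcal V\Big]\,,\qquad
\mathcal V=8\Big(1+\frac\nu N\Big)^2e^{-40\varphi/3}-20\,e^{-16\varphi/3}\,.
\end{equation}
To first order $\mathcal V=-12+16\nu/N$. Thus $\varphi$ drops out, and the five-form contributes a vacuum energy $2N\nu/\pi^2$.

\paragraph{Sources.} Along $\vec\rho$, the DBI matrix of the solution~\eqref{eq:harmonic} is
\begin{equation}
Z^2\left(\delta_{\alpha\beta}+e_\alpha e_\beta-\varepsilon_{\alpha\beta\gamma}e_\gamma\right).
\end{equation}
Aligning $\vec e$ with an axis shows that the bracket has determinant $(1+\vec e^{\,2})^2$, and that the symmetric part of its inverse is $\delta^{\alpha\beta}/(1+\vec e^{\,2})$. These factors cancel in the stress tensor. Let $i,j\in\{x,z\}$ and $X^i=(X,Z)$, and define
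\begin{equation}
\Pi_{ij}(x,z)=\frac{\kappa}{4\pi}\int\dd^3\rho\;\nabla X^i\cdot\nabla X^j\,\delta(x-X)\,\delta(z-Z)\,.
\end{equation}
In an orthonormal frame, which we use for all tensor components below, the total five-dimensional source is
\begin{equation}\label{eq:T}
T_{ij}=-\frac{1}{2\pi^2}\left(z\,\Pi_{ij}+4N\nu\,\delta_{ij}\right).
\end{equation}

The function $\nu$ is fixed by the Bianchi identity of the five-form. Its change along a path in the $(x,z)$ plane is $N_5/2\pi$ times the flux of $\mathcal F$ through the preimage of that path in $\mathbb R^3$. For paths of constant $z$ or constant $x$ the preimages are level surfaces of $Z$ or $X$, and the coarea formula gives
\begin{equation}\label{eq:nu}
N\p_x\nu=\Pi_{xz}\,,\qquad N\p_z\nu=-\Pi_{xx}\,.
\end{equation}
These equations are compatible because $\nabla^2X=0$. Our choice of $N$ makes the two boundary values of $\nu$ equal and opposite. The last component that we need follows from $\dd^3\rho=c\,z^{-4}\dd z\,\dd\Omega$ and $|\nabla Z|^2=z^4c^2$:
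\begin{equation}
\Pi_{zz}=\kappa\,c^3\,\langle\delta(x-X)\rangle\,.
\end{equation}
Angle brackets denote the average over directions of $\vec\rho$ at $\rho=c/z$, and $\Pi_{zz}=0$ for $z>1/\mu$.

\paragraph{Solution.} Poincar\'e invariance along the interface lets us use the warp factor as a coordinate and choose $x$ orthogonal to it,
\begin{equation}
\dd s_5^2=\frac{1}{z^2}\left(\eta_{ab}\,\dd x^a\dd x^b+e^{k(x,z)}\dd x^2+e^{h(x,z)}\dd z^2\right).
\end{equation}
We cut off the geometry at $z=\e$ and use the freedom to redefine $x$ to set $k(x,\e)=0$. The cutoff surface is then flat. The Einstein tensor has components
\begin{equation}
\begin{gathered}
G_{xx}=e^{-h}\big(6+\tfrac32z\p_zh\big)\,,\qquad G_{zz}=e^{-h}\big(6-\tfrac32z\p_zk\big)\,,\\
G_{xz}=-\tfrac32\,e^{-(h+k)/2}\,z\p_xh\,.
\end{gathered}
\end{equation}
With $\gamma\equiv16\pi G/3=8\pi^2/3N^2$, the linearized equations are therefore
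\begin{equation}\label{eq:Einstein}
z\p_zh-4h=\gamma T_{xx}\,,\qquad -z\p_xh=\gamma T_{xz}\,,\qquad -z\p_zk-4h=\gamma T_{zz}\,.
\end{equation}
The equation along the interface follows from these by the Bianchi identity.

The first two equations determine $h$ up to a constant multiple of $z^4$, an instance of the generalized Birkhoff theorem~\cite{BCG}. That term describes a uniform boundary stress tensor and grows toward the Poincar\'e horizon, so it is absent in the ground state. Substituting equations~\eqref{eq:T} and~\eqref{eq:nu} gives
\begin{equation}\label{eq:solution}
h=\frac{4\nu}{3N}\,,\qquad \p_zk=\frac{4\kappa}{3N^2}\,c^3\,\langle\delta(x-X)\rangle\,.
\end{equation}

\subsection{Entanglement entropy of RG flows}
\label{sec:result}

\paragraph{Calculation.} Since the RT surface is extremal, we may evaluate the change in area on the unperturbed hemisphere. After the angular integral its area element is $2\pi\ell\,\dd x\,\dd z/z^3$. The trace of the perturbation along it is $h\,(1-z^2/\ell^2)+k\,(1-(x-y)^2/\ell^2)$. We integrate the $k$ term by parts, using
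\begin{equation}
\frac{\ell^2-(x-y)^2}{z^3}=-\p_z\Big(\frac{u}{2z^2}\Big)
\end{equation}
and $k(x,\e)=0$. For any source this gives
\begin{equation}\label{eq:Phi_general}
\Phi=\frac{N^2}{2}\int_{u>0,\;z>\e}\dd x\,\dd z\left[\frac{\ell^2-z^2}{z^3}\,h+\frac{u}{2z^2}\,\p_zk\right].
\end{equation}
For every embedding of the form~\eqref{eq:harmonic}, equation~\eqref{eq:solution} then yields
\begin{equation}\label{eq:Phi_BPS}
\Phi=\frac\kappa3\int_\e^{1/\mu}\frac{\dd z}{z^2}\,c^3\,\langle u_+|_{x=X}\rangle+\frac{2N}{3}\int_{u>0,\;z>\e}\dd x\,\dd z\;\nu\,\frac{\ell^2-z^2}{z^3}\,.
\end{equation}
Both integrals converge absolutely.

For the symmetric embeddings, $N\nu=\frac12\kappa q\,\sgn(x-X(z))$ at $z<1/\mu$, and $N\nu=-\frac12\kappa|q|$ at $z>1/\mu$. Write $\xi(z)=X(z)-y$, and let $\hat\xi$ be the point of the interval $[-\sqrt{\ell^2-z^2},\sqrt{\ell^2-z^2}\,]$ closest to $\xi$. The integral over $x$ leaves
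\begin{equation}\label{eq:Phi_sym}
\Phi=\frac\kappa3\int_\e^\ell\dd z\left[\frac{c^3}{z^2}\,(\ell^2-z^2-\xi^2)_+-2q\,\hat\xi\;\frac{\ell^2-z^2}{z^3}\right].
\end{equation}
For $z>1/\mu$ the first term is absent and $\hat\xi=\sgn(q)\sqrt{\ell^2-z^2}$.

Where the brane lies inside the half-disk, the integrand of equation~\eqref{eq:Phi_sym} expands to
\begin{equation}
(\ell^2-y^2)\frac{c^3}{z^2}-c^3-q^2c+\frac{2q^2}{c}-\frac{2q^2\ell^2}{z^2c}+2qy\Big(\frac{\ell^2}{z^3}-\mu^2z\Big)\,.
\end{equation}
With $\theta=\sin^{-1}\mu z$, a primitive is
\begin{equation}
\begin{aligned}
\mathcal P(z)={}&(y^2-\ell^2)\left[\frac{c\,(3-c^2)}{2z}+\frac{3\mu\theta}{2}\right]-\frac{zc}{8}\,(3+2c^2+4q^2)\\
&+\frac{3(4q^2-1)\,\theta}{8\mu}+\frac{2q^2\ell^2c}{z}-qy\Big(\frac{\ell^2}{z^2}+\mu^2z^2\Big)\,.
\end{aligned}
\end{equation}
Elsewhere the integrand is $-2q\hat\xi^3/z^3$, with primitive $2q\ell\,g(\hat\xi/z)$, where
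\begin{equation}
g(\beta)=\int_0^\beta\frac{\beta'^4\,\dd\beta'}{(1+\beta'^2)^{3/2}}=\frac{\beta\,(3+\beta^2)}{2\sqrt{1+\beta^2}}-\frac32\sinh^{-1}\beta\,.
\end{equation}

\paragraph{Result for the entanglement entropy.} Let $z_j$ be the points at which the brane crosses the semicircle $u=0$. Set $\eta_j=+1$ if it leaves the half-disk there as $z$ increases, and $\eta_j=-1$ if it enters. Adding the primitives, we find
\begin{equation}\label{eq:closed}
S_1(\ell,y)=\frac{\kappa}{3\ell}\bigg\{\mathcal D+\sum_j\eta_j\Big[\mathcal P(z_j)-2q\ell\,g\big(\xi(z_j)/z_j\big)\Big]\bigg\}\,.
\end{equation}
The cutoff appears only in $\mathcal D$, which up to terms that vanish as $\e\to0$ is
\begin{equation}
\mathcal D=\begin{cases}\dfrac{qy\ell^2}{\e^2}+\dfrac{(1-2q^2)\ell^2-y^2}{\e}\,,&|y|<\ell\,,\\[1em]
2q\ell\,\sgn(y)\,g\big(\sqrt{\ell^2-\e^2}/\e\big)\,,&|y|>\ell\,.\end{cases}
\end{equation}
At $q=0$, an endpoint $z=1/\mu$ inside the half-disk counts as an exit.

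\paragraph{Checks.} At $y=0$ there is one crossing $z_*$, since $z^2+X(z)^2$ is strictly increasing. In terms of $a=\mu\ell$ and $\sigma=\mu z_*$,
\begin{equation}\label{eq:sigma}
a^2=\sigma^2+\frac{q^2\sigma^2}{1-\sigma^2}\,.
\end{equation}
For $q\neq0$, $\sigma$ increases strictly from $0$ to $1$ as $a$ runs from $0$ to $\infty$. For $q=0$ we have $\sigma=\min(a,1)$. Using $q^2=(1-\sigma^2)(a^2/\sigma^2-1)$ in the algebraic terms, equation~\eqref{eq:closed} becomes
\begin{equation}\label{eq:centered}
\begin{aligned}
S_1(\ell,0)=\frac\kappa3\bigg[&(1-2q^2)\frac\ell\e-\frac{3(1+4a^2-4q^2)}{8a}\sin^{-1}\sigma+3q\sinh^{-1}\frac{q}{\sqrt{1-\sigma^2}}\\
&+\sqrt{1-\sigma^2}\left((1-2\sigma^2)\frac{a^3}{\sigma^3}+\frac{4\sigma^2-9}{2}\,\frac a\sigma+\frac{15-2\sigma^2}{8}\,\frac\sigma a\right)\bigg]\,.
\end{aligned}
\end{equation}
The finite part is exactly that of ref.~\cite{JKPRR}, here obtained without their conjecture. Only the scheme-dependent coefficient of $\ell/\e$ differs.

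As a second check, take $q>0$, $a>1$ and $y\to\infty$. The brane crosses the half-disk horizontally at $z=1/\mu$, and the sum in equation~\eqref{eq:closed} contributes
\begin{equation}
-\frac43\,n_3N_3\,g\big(\sqrt{a^2-1}\big)=\frac23\,n_3N_3\left[3\cosh^{-1}a-\Big(a+\frac2a\Big)\sqrt{a^2-1}\right].
\end{equation}
This is the Coulomb branch entropy of ref.~\cite{Chalabi}.

\section{Computation of holographic \texorpdfstring{$C$}{C}-functions}
\label{sec:C}

We first show that the functions~\eqref{eq:defs} do not depend on the cutoff, and then evaluate them. The last two subsections concern what can and cannot be learned from centered balls.

\subsection{Definitions of transverse \texorpdfstring{$C$}{C}- and \texorpdfstring{$A$}{A}-functions}

The vacuum entropy does not depend on $y$, so equation~\eqref{eq:defs} is equivalent to
\begin{equation}\label{eq:defsPhi}
C_\perp=-\ell^2\,\p_\ell\p_y^2\Phi\,\big|_{y=0}\,,\qquad A_\perp=-\tfrac12\,\ell^2\,\p_y^3\Phi\,\big|_{y=0}\,.
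\end{equation}
To see why these derivatives are natural, consider a first-order change of regulator that preserves Poincar\'e invariance along the interface. It moves the cutoff surface by $\delta z(x)$ and relabels its points by $\delta x(x)$. Outside a small neighborhood of the interface both functions must be constant, so that the boundary metric stays the same, but the constants $\delta z_\pm$ and $\delta x_\pm$ may differ on the two sides.

The area of an extremal surface changes by the integral of the displacement along its outward conormal. With $\ell_\e=\sqrt{\ell^2-\e^2}$, this gives
\begin{equation}
\delta\Phi=\frac{N^2}{\e^3}\int_{y-\ell_\e}^{y+\ell_\e}\dd x\,\big[\e\,(x-y)\,\delta x-\ell_\e^2\,\delta z\big]\,,\qquad
\p_y^2\,\delta\Phi=-\frac{N^2}{\e^2}\,(\delta x_+-\delta x_-)\,.
\end{equation}
The last expression depends on neither $\ell$ nor $y$. Both functions in equation~\eqref{eq:defsPhi} are therefore unchanged.

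\subsection{Holographic transverse \texorpdfstring{$C$}{C}- and \texorpdfstring{$A$}{A}-functions}
\label{sec:transverse}

Consider a symmetric embedding with $q\neq0$, or with $q=0$ and $a<1$. For small $|y|$ there is a single crossing $z_*(\ell,y)$. Differentiating $z_*^2+\xi(z_*)^2=\ell^2$ gives
\begin{equation}\label{eq:dz}
\p_yz_*=\frac{c^3\xi}{zc^3+q\xi}\bigg|_{z_*}\,,\qquad \p_\ell z_*=\frac{c^3\ell}{zc^3+q\xi}\bigg|_{z_*}\,.
\end{equation}
The integrand in equation~\eqref{eq:Phi_sym} is continuous at $z_*$ and independent of $y$ beyond it, so
\begin{equation}
\p_y\Phi=\frac{2\kappa}{3}\int_\e^{z_*}\dd z\left[\frac{c^3\xi}{z^2}+q\,\frac{\ell^2-z^2}{z^3}\right].
\end{equation}
At $z_*$ the new integrand equals $\xi\,(zc^3+q\xi)/z^3$, which cancels the denominator of $\p_yz_*$. Hence
\begin{equation}\label{eq:K}
\p_y^2\Phi=\frac{2\kappa}{3}\,K(z_*,\ell)\,,\qquad K(z,\ell)\equiv\frac{c^3(\ell^2-z^2)}{z^3}-\int_\e^z\dd z'\,\frac{c(z')^3}{z'^2}\,.
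\end{equation}
The partial derivatives of $K$ are
\begin{equation}
\p_zK=-\frac{3c\,(\ell^2-\mu^2z^4)}{z^4}\,,\qquad \p_\ell K=\frac{2\ell c^3}{z^3}\,.
\end{equation}

Now set $y=0$. At the crossing $\xi=qz/c$ and $\ell^2=z^2(1+q^2/c^2)$, so that
\begin{equation}
\ell^2-\mu^2z^4=\frac{z^2(c^4+q^2)}{c^2}\,,\qquad \p_zK=-\frac{3\,(zc^3+q\xi)}{z^3}\,.
\end{equation}
The denominators in equation~\eqref{eq:dz} cancel once more, leaving
\begin{equation}
\p_y^3\Phi=-2\kappa q\,\frac{c^2}{z^2}\bigg|_{z_*}\,,\qquad \p_\ell\p_y^2\Phi=\frac{2\kappa}{3}\,(2-3)\,\frac{\ell c^3}{z^3}\bigg|_{z_*}\,.
\end{equation}
Both depend on the crossing only through $W\equiv\ell c/z|_{z_*}$, which satisfies
\begin{equation}
W^2=1+q^2-\sigma^2=\frac12\Big[1+q^2-a^2+\sqrt{(1+q^2-a^2)^2+4a^2q^2}\,\Big]\,.
\end{equation}
We conclude that
\begin{equation}\label{eq:result}
C_\perp=\frac{2\kappa}{3}\,W^3\,,\qquad A_\perp=\kappa q\,W^2\,.
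\end{equation}
In the remaining case, $q=0$ and $a>1$, the upper limit is fixed at $1/\mu$ and $\p_y^2\Phi$ is constant. Equation~\eqref{eq:result} then holds with $W=0$.

This is the result announced in equation~\eqref{eq:main}. Since $\sigma$ increases with $\ell$, both functions are bounded and strictly decreasing for every $q>0$. Under $q\to-q$, $C_\perp$ is even and $A_\perp$ is odd.

\paragraph{The $C$-function.} The limits of $C_\perp$ are
\begin{equation}
C_\perp(0)=\frac{2\kappa}{3}\,(1+q^2)^{3/2}\,,\qquad C_\perp(\infty)=\frac{2\kappa}{3}\,|q|^3\,.
\end{equation}
For $q=0$ it falls from $2\kappa/3$, the sphere free energy of the defect, to zero at $a=1$. For general $q$ the limits have a different meaning. Moving the ball is equivalent to moving the interface, which suggests a comparison with the displacement operator. Appendix~\ref{app:CD} shows that
\begin{equation}\label{eq:CDmatch}
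C_\perp(0)=\frac{\pi^4}{30}\,C_D^{\rm UV}\,,\qquad C_\perp(\infty)=\frac{\pi^4}{30}\,C_D^{\rm IR}\,,
\end{equation}
for every $q$. Thus $C_\perp$ is never negative, unlike $C$, and it interpolates between the values of a single fixed-point quantity.

\paragraph{The $A$-function.} For $q>0$ the total decrease of $A_\perp$ is $\kappa q=n_3N_3$. If we fix the additive constant by the UV anomaly, as was done for the $A$-functions of ref.~\cite{JKPRR}, we obtain
\begin{equation}\label{eq:Anormalized}
\frac{N_3^2+(N_3+n_3)^2}{2}+A_\perp(\ell)-A_\perp(0)=N_3^2+n_3N_3\,(1-\sigma^2)\,,
\end{equation}
to first order. This runs monotonically from the mean UV anomaly to the IR anomaly, whatever the flux. The best candidate of ref.~\cite{JKPRR} has the same endpoints, but is non-monotonic for $q<1/2$.

The unsubtracted IR value is $A_\perp(\infty)=\pi^2n_3^3/(g_{\rm YM}^2N_5^2)$, where $g_{\rm YM}^2=\lambda/N_3$. It does not involve $N_3$ at fixed $g_{\rm YM}$, as one would expect of a contribution from the $\mathrm U(n_3)$ theory that survives the flow.

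\paragraph{Several stacks.} First-order entropies add. It follows that $C_\perp$ is finite and monotonic for any collection of symmetric stacks at $x=0$, with arbitrary masses and fluxes of either sign. The same holds for $A_\perp$ when no flux is negative.

\subsection{Monotonicity of the defect \texorpdfstring{$C$}{C}-function}
\label{sec:NEC}

We now return to $y=0$ and to the function $C$ in equation~\eqref{eq:CST}. In this subsection the source may be any conserved $T_{\mu\nu}$ that is Poincar\'e invariant along the interface, subject to two conditions. Near each boundary point with $x\ne0$, the source is a constant vacuum energy and $h$ is a constant $h_\pm$, with $h_++h_-=0$ by our choice of $N$. In addition, $C$ stays bounded as $\ell\to0$. The embeddings~\eqref{eq:harmonic} satisfy both, since near the boundary they approach the conformal embedding with $q=\sum_Iq_I$.

Define
\begin{equation}
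\widehat C\equiv\p_\ell(\ell\,C)=\big[(\ell\,\p_\ell)^2-1\big]S_1=4\ell^3\,\frac{\p^2\Phi}{\p(\ell^2)^2}\,.
\end{equation}
Writing $\ell^2-z^2=u+x^2$ in equation~\eqref{eq:Phi_general}, we find
\begin{equation}\label{eq:Chat1}
\widehat C=2N^2\ell^3\int\dd x\,\dd z\left[\frac{h}{z^3}\big(\delta(u)+x^2\delta'(u)\big)+\frac{\p_zk}{2z^2}\,\delta(u)\right].
\end{equation}
On the other hand, contracting equations~\eqref{eq:Einstein} with $x^i=(x,z)$ gives
\begin{equation}
\frac{\gamma}{z^5}\,x^ix^jT_{ij}=x^2\,\p_z\Big(\frac h{z^4}\Big)-\frac{2x}{z^3}\,\p_xh-\frac{\p_zk}{z^2}-\frac{4h}{z^3}\,.
\end{equation}
Multiply this by $\delta(u)$ and integrate by parts. The first term becomes $2x^2h\,\delta'(u)/z^3$, and the second becomes $2h\,[\delta(u)-2x^2\delta'(u)]/z^3$. The boundary term at $z=\e$ is proportional to $h_++h_-$ and vanishes. The total is $-2$ times the integral in equation~\eqref{eq:Chat1}. Parameterizing the semicircle by $(x,z)=\ell\,(\cos\psi,\sin\psi)$, with unit normal $n$, we have
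\begin{equation}
\widehat C=-\frac{4\pi^2}{3}\int\frac{\dd\psi}{\sin^5\psi}\,T_{nn}\,.
\end{equation}
The constant vacuum energies cancel between the two ends of the semicircle.

Dilatations are isometries of the background, and conservation of the corresponding current reads
\begin{equation}
\p_j\big(z^{-5}\,T_{ij}\,x^i\big)=3z^{-5}\,T_{tt}\,.
\end{equation}
The flux of this current through the semicircle is $\ell^{-3}\int\dd\psi\,T_{nn}/\sin^5\psi$. Integrating over a thin half-annulus, whose two ends again cancel, we obtain
\begin{equation}\label{eq:NEC}
\p_\ell\big(\ell^2\p_\ell C\big)=\ell\,\p_\ell\widehat C=-4\pi^2\int\frac{\dd\psi}{\sin^5\psi}\,\big(T_{tt}+T_{nn}\big)\,.
\end{equation}
The null energy condition therefore makes $\widehat C$ non-increasing. Because $\ell\,C\to0$ as $\ell\to0$,
\begin{equation}
C(\ell)=\frac1\ell\int_0^\ell\dd\ell'\,\widehat C(\ell')\,.
\end{equation}
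The running average of a non-increasing function is non-increasing, so $C'\le0$.

It remains to check the null energy condition. The flux $\nu$ enters as a vacuum energy and drops out of $T_{tt}+T_{nn}$. For a static brane with a magnetic field, the DBI contribution is a positive multiple of $1-\mathcal G^{\alpha\beta}n_\alpha n_\beta$. Here $n_\alpha$ is the pullback of a unit covector, which has norm at most one, and $\mathcal G$ is the symmetric part of the inverse DBI matrix. In an orthonormal spatial frame on the brane, $\mathcal G=(1-F^2)^{-1}$, where $F=2\pi\alpha'\mathcal F$ is real and antisymmetric. Its eigenvalues are at most one, so the contribution is non-negative.

This proves that $C$ is monotonic for all $q$, and for all the multi-center vacua. It also explains why the Coulomb branch does no harm: the change of rank is invisible to the null energy.

For the symmetric embeddings we can confirm this directly. Differentiating equation~\eqref{eq:Phi_sym} twice with the help of equation~\eqref{eq:dz} gives
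\begin{equation}
\frac{\p^2\Phi}{\p(\ell^2)^2}=\frac\kappa6\left[\frac{c^3}{z^3}\bigg|_{z_*}-3|q|\int_{z_*}^\ell\frac{\dd z}{z^3\sqrt{\ell^2-z^2}}\right].
\end{equation}
With $\beta=\sqrt{a^2/\sigma^2-1}$, which is non-decreasing in $a$, this is
\begin{equation}\label{eq:Chat_explicit}
\widehat C=C_\perp-n_3N_3\Big(\beta\sqrt{1+\beta^2}+\sinh^{-1}\beta\Big)\,.
\end{equation}
Each term is non-increasing. The whole IR divergence lies in the second term, which $C_\perp$ omits.

\subsection{An obstruction for centered balls}
\label{sec:nogo}

Let $\Delta S_1=S_1(\ell,0)-S_1(\ell,0)|_{\mu=0}$, and let $P$ be a non-zero polynomial with coefficients independent of $q$. Up to additive constants, all the candidates of ref.~\cite{JKPRR} have the form $P(a\,\p_a)\Delta S_1$, apart from one that subtracts the Coulomb branch entropy. We will show that if such a function is bounded for $q\ne0$, then it is non-monotonic for all sufficiently small $|q|>0$.

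For $q\neq0$, equation~\eqref{eq:sigma} shows that $\sqrt{1-\sigma^2}=|q|/a+O(a^{-3})$ is analytic in $1/a$ at large $a$. Equation~\eqref{eq:centered} then gives
\begin{equation}
\Delta S_1=-\frac{\kappa|q|}{3}\,a^2-\frac{\pi\kappa}{4}\,a+\kappa|q|\log a+\big(\text{analytic in }1/a\big)\,.
\end{equation}
Boundedness requires $P(2)=P(1)=P(0)=0$. The function $P(a\,\p_a)\Delta S_1$ then vanishes at $a=0$ and tends to $P'(0)\,\kappa|q|$ as $a\to\infty$. If it is monotonic, its absolute value never exceeds $|P'(0)|\,\kappa|q|$.

Suppose that it is monotonic along a sequence $q\to0$. For $a<1$ the entropy is jointly analytic in $a$ and $q$, so the limit gives $P(a\,\p_a)\Delta S_1|_{q=0}=0$ on that interval. But equation~\eqref{eq:Chat_explicit} states that
\begin{equation}
\big[(a\,\p_a)^2-1\big]\Delta S_1\big|_{q=0}=\frac{2\kappa}{3}\Big[(1-a^2)^{3/2}-1\Big]\,.
\end{equation}
Every power $a^{2j}$ with $j\ge1$ therefore occurs in $\Delta S_1|_{q=0}$ with a non-zero coefficient. This forces $P(2j)=0$ for all $j\geq1$, and hence $P=0$, a contradiction.

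The obstruction is that a bounded radial function has a total change of order $n_3N_3$, yet it responds at order $\kappa$ to the defect flow. The transverse functions avoid this in different ways: $A_\perp$ does not see the $q=0$ flow at all, while $C_\perp$ records it in its endpoints.

\section{Conclusions and outlook}
\label{sec:conclusions}

In this paper we computed the entanglement entropy of a ball at any position relative to the massive D3/D5 defect or interface. Derivatives with respect to that position gave the two functions~\eqref{eq:result}, which are independent of the cutoff, finite, and monotonic for every flux. One runs between the fixed-point values of $C_D$, and the other measures the change in the type A anomaly. We showed that polynomials in the radial derivative cannot achieve this, and that the monotonicity of the CST function follows from the null energy condition.

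All of these statements hold at first order in the probe expansion. They also differ in generality. Equation~\eqref{eq:NEC} applies to any source meeting the conditions of section~\ref{sec:NEC}. The monotonicity of $C_\perp$ and $A_\perp$ uses the explicit form of the symmetric embeddings, and we have established it only for those and their superpositions. We do not claim it for multi-center vacua or for interface flows in general.

The main open question is what survives backreaction. At higher orders the linear divergence can depend on the angle at which the entangling sphere meets the interface. The factor $1-\ell\,\p_\ell$ in $C_\perp$ removes any such term, whereas $A_\perp$ would need the UV subtraction in equation~\eqref{eq:Anormalized}. A first test would be to compare $C_\perp$ with $C_D$ in the backreacted conformal solutions~\cite{DEG}; displacement correlators in $\cN=4$ SYM theory with a boundary have recently been studied in ref.~\cite{Displacement}. Within the probe limit, the metric~\eqref{eq:solution} reduces the entropy of any other region to an integral over its vacuum RT surface, which would allow a similar study of mutual information.

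\appendix

\section{Displacement two-point function}
\label{app:CD}

The displacement operator $\mathsf D$ couples to the position of the interface. At a fixed point $\langle \mathsf D(x)\mathsf D(0)\rangle=C_D/|x|^8$~\cite{Billo}. Its source is the boundary value $\chi_0$ of the fluctuation $X=q/\rho+\chi(\rho,x^a)$. With primes denoting $\p_\rho$, the Euclidean action is
\begin{equation}
I=\frac{\kappa}{2\pi^2}\int\dd^3x\,\dd\rho\left[\sqrt{\big(\rho^4+q^2Z^{-4}\big)\big(1+Z^{-4}X'^2+(\p_aX)^2\big)}+qZ^{-4}X'\right].
\end{equation}
We complete the square as in equation~\eqref{eq:BPS}, using
\begin{equation}
\big(\rho^4+q^2Z^{-4}\big)\big(1+Z^{-4}X'^2\big)=\big(\rho^2-qZ^{-4}X'\big)^2+Z^{-4}\big(\rho^2X'+q\big)^2\,.
\end{equation}
The quadratic action is then
\begin{equation}
I_2=\frac{\kappa}{4\pi^2}\int\dd^3x\,\dd\rho\;\rho^2\left[(\p_a\chi)^2+\frac{\rho^4\chi'^2}{\rho^4Z^4+q^2}\right].
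\end{equation}
There is no mixing with other spherically symmetric modes. Fluctuations of $\vec v$ enter through $Z$, which multiplies terms that are already quadratic, or through squares of their own gradients. Fluctuations of the gauge field also appear only quadratically.

The denominator tends to a constant $b^2$ at both ends of the brane, with $b^2=1+q^2$ as $\rho\to\infty$ and $b^2=q^2$ as $\rho\to0$. In either region, setting $w=b/\rho$ gives
\begin{equation}
I_2=\frac{\kappa b^3}{4\pi^2}\int\frac{\dd^3x\,\dd w}{w^4}\,\big[(\p_w\chi)^2+(\p_a\chi)^2\big]\,.
\end{equation}
The regular solution with momentum $p$ is $\chi=\chi_0\,e^{-pw}(1+pw+p^2w^2/3)$. Its first non-analytic term is $-\chi_0\,p^5w^5/45$, so the non-analytic part of the correlator is $-\kappa b^3p^5/18\pi^2$. The Fourier transform of $|x|^{-8}$ in three dimensions is $-\pi^2p^5/360$. Therefore
\begin{equation}
C_D=\frac{20\,\kappa\,b^3}{\pi^4}\,.
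\end{equation}

Large momenta probe the region $\rho\to\infty$ and give $C_D^{\rm UV}$. At small momenta the leading non-analytic term comes from $\rho\to0$. A constant $\chi$ solves the $p=0$ equation for all $\rho$, so this region sees the same source $\chi_0$, and gives $C_D^{\rm IR}$ with $b=|q|$. For $q=0$ the spectrum is gapped and $C_D^{\rm IR}=0$. This establishes equation~\eqref{eq:CDmatch}.

\section{On the order of the worldvolume integrals}
\label{app:identity}

The replica method for probes~\cite{KU} uses hyperbolic coordinates, in which the metric contains
\begin{equation}
f\,\dd\tau^2+\frac{\dd\zeta^2}{f}\,,\qquad f=\zeta^2-1-\frac{\zeta_H^4-\zeta_H^2}{\zeta^2}\,.
\end{equation}
Let $\cL$ be the brane Lagrangian density and $Y^n$ the embedding scalars. Two of the terms in the entropy are~\cite{Chalabi,JKPRR}
\begin{equation}
\Sb=-\frac13\int\dd\zeta\,\dd\tau\,\Big(\frac{\p\cL}{\p\zeta_H}\Big)_Y\,,\qquad
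\Sv=\frac13\int\dd\tau\,\frac{\p\cL}{\p(\p_\zeta Y^n)}\,\frac{\p Y^n}{\p\zeta_H}\bigg|_{\zeta=\zeta_H}\,,
\end{equation}
evaluated as $\zeta_H\to1$, with the other worldvolume integrals understood. The first is conditionally convergent at $\zeta=1$, and is defined by integrating over $\tau$ before $\zeta$. Let $\Sb^{\rm Poinc}$ be the same integral in Poincar\'e coordinates, taken over $r$, then Euclidean time $t_E$, then $z$. JKPRR conjectured that
\begin{equation}\label{eq:identity}
\Sb^{\rm Poinc}=\Sb+\Sv\,,
\end{equation}
and noticed that the singular part of $\Sb$ and the integrand of $\Sv$ share a common factor. We first explain that factor, and then compare the two orders of integration.

\paragraph{The singular term.} The DBI Lagrangian depends on $f$ only through $\sqrt f\,\p_\zeta Y$ and $\p_\tau Y/\sqrt f$. Define $J_\alpha=\p_\alpha Y^n\,\p\cL/\p(\p_\alpha Y^n)$, with no sum on $\alpha$. At $\zeta_H=1$,
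\begin{equation}
\frac{\p\cL}{\p\zeta_H}=-\frac{J_\zeta-J_\tau}{\zeta^2f}\,.
\end{equation}
The Wess--Zumino term, in the gauge where the four-form potential vanishes at the horizon, adds only $O(f^{-1/2})$ and does not contribute to $\Sv$.

Introduce the smooth coordinates $(U,V)=\sqrt{\zeta^2-1}\,(\cos\tau,\sin\tau)$. The map to Poincar\'e coordinates gives
\begin{equation}\label{eq:UV}
U=\frac{\ell^2-t_E^2-r^2-x^2-z^2}{2\ell z}\,,\qquad V=\frac{t_E}{z}\,.
\end{equation}
A static embedding is even in $V$, so at the origin its gradient in this plane points along $U$. Rotational invariance of $\cL$ then implies $J_\zeta\to J\cos^2\tau$ and $J_\tau\to J\sin^2\tau$, where $J$ depends only on the position along the horizon. The integrand of $\Sb$ is thus
\begin{equation}\label{eq:singular}
\frac J3\,\frac{\cos2\tau}{\zeta^2-1}+O\big(f^{-1/2}\big)\,.
\end{equation}

For $\zeta_H$ near one the embedding has the expansion $Y=Y_0+Y_1\sqrt{\zeta-\zeta_H}+\dots$~\cite{Chalabi}. Hence $\p Y/\p\zeta_H=-\p_\zeta Y+O(1)$, while $\p\cL/\p(\p_\zeta Y)=O(f^{1/2})$. It follows that
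\begin{equation}\label{eq:Svar}
\Sv=-\frac13\int\dd\tau\,J\cos^2\tau=-\frac\pi3\int J\,,
\end{equation}
where the last integral runs along the horizon.

\paragraph{The two orders.} Away from $\zeta=1$ the integral converges absolutely once the cutoff is imposed, because the variation of the background falls as $\zeta^{-4}$ in an orthonormal frame. The $O(f^{-1/2})$ remainder is also absolutely integrable. Only the singular term in equation~\eqref{eq:singular}, near $U=V=0$, can distinguish the two orders.

Fix $z$, which also fixes $x$. By equation~\eqref{eq:UV}, integrating over $r$ and then $t_E$ is the same as integrating over $U$ and then $V$. For $z>z_*$ the origin is not on the brane and the two orders agree. For $z<z_*$, consider a small disk of radius $\delta$ around the origin. Integrating over $\tau$ first gives zero, whereas
\begin{equation}
\int_{-\delta}^\delta\dd V\int_{-\sqrt{\delta^2-V^2}}^{\sqrt{\delta^2-V^2}}\dd U\,\frac{U^2-V^2}{(U^2+V^2)^2}=-\int_{-\delta}^\delta\dd V\,\frac{2\sqrt{\delta^2-V^2}}{\delta^2}=-\pi\,.
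\end{equation}

We must still justify doing the $z$ integral last in $\Sb$. Circles of radius less than a constant times $|z-z_*|$ lie entirely on or entirely off the brane, and the singular term integrates to zero on them. With any small disk excised, the integral at fixed $z$ is therefore bounded by a constant times $1+\big|\log|z-z_*|\big|$, uniformly in the radius of the disk. Dominated convergence applies, and
\begin{equation}
\Sb^{\rm Poinc}-\Sb=-\frac\pi3\int J=\Sv\,,
\end{equation}
which is equation~\eqref{eq:identity}. The argument did not use the form of $J$, so it applies equally to the massive D7-brane embeddings of refs.~\cite{KU,Flavors}.

\end{document}
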